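\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[Non-Gaussian waves: an elementary proof]
{An elementary proof that waves in \v{S}eba's billiard are not Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point scatterer on a rectangular torus has almost no effect on the
classical motion, yet its eigenfunctions were once expected to have
Gaussian values, as in a chaotic system. Kurlberg and Uebersch\"ar showed
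that on a diophantine torus their fourth moment stays below the Gaussian
value $3$ along a subsequence of density $1-\epsilon$. That proof depends
on the pair correlation theorem of Eskin, Margulis and Mozes, and on a
nontrivial bound in the circle problem.

We give a short proof which needs neither. Apart from the
Hausdorff--Young inequality it uses only elementary counting. It applies to
every sequence interlacing with the Laplace eigenvalues, and gives the
upper bound $3-c\epsilon^4$.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 \v{S}eba \cite{S} placed a Dirac mass in a rectangular billiard
and found numerically that the eigenfunctions resemble the random waves by
which Berry \cite{B} models chaotic systems. If the resemblance were exact
in the high energy limit, the normalized fourth moment would tend to $3$.
The analogy with quantum star graphs led Keating, Marklof and Winn
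\cite{KMW} to expect otherwise, and Kurlberg and Uebersch\"ar \cite{KU}
confirmed this for tori of diophantine aspect ratio. A random model for the
higher moments is studied in \cite{LU}.

The argument of \cite{KU} draws on two outside results. The first is that
an eigenvalue of the Laplacian has, on average, boundedly many others
within distance one. This is deduced in \cite{KU2} from the theorem of
Eskin, Margulis and Mozes \cite{EMM}, whose proof rests on Ratner's theory
of unipotent flows (see \cite{LMW,KO} for a quantitative version and a new
proof). The second is an estimate from \cite{RU}, based on the circle
problem, which is combined with a study of the intersection of two thin
annuli.

In this paper we prove the theorem of \cite{KU} from scratch. We obtain the
bound on close eigenvalues from the spacing of fractions. The circle
problem is replaced by the Cauchy--Schwarz inequality, and the geometry of
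annuli by the fact that three vectors in the plane cannot be pairwise
almost orthogonal. Finally, we truncate the Green's function to a spectral
window of \emph{fixed} length, so that no limiting argument is needed.

\subsection{Background}

Let $\cL=\Z(a,0)\oplus\Z(0,1/a)$ with $a>0$. We assume that $\alpha=a^4$ is
diophantine, meaning that for some $\kappa\geq1$
\begin{equation}\label{dioph}
|m-\alpha n|\gg n^{-\kappa}\qquad\text{for all integers $m,n\geq1$.}
\end{equation}
Implied constants depend only on $a$, unless a subscript says otherwise.
Let $\T^2=\R^2/2\pi\cL^*$, where the dual lattice $\cL^*$ is $\cL$ with the
axes interchanged. The mean $\E$ and the norms $\|\cdot\|_p$ refer to
Lebesgue measure on $\T^2$, scaled to have mass one.

The set of Laplace eigenvalues is $\cN=\{|\xi|^2:\xi\in\cL\}$. A set
$\Lambda$ \emph{interlaces} with $\cN$ if it consists of one point from
each open gap between consecutive elements of $\cN$, and possibly one
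negative number, which we discard. Write $\Lambda(X)=\Lambda\cap[0,X]$.
Since $\alpha$ is irrational, Laplace eigenvalues have multiplicity at most
$4$, and so $|\Lambda(X)|\asymp X$ for large $X$.

For $\lambda\in\Lambda$ consider the real-valued Green's function and its
normalization,
\[
G_\lambda(x)=\sum_{\xi\in\cL}\frac{e^{i\ip{\xi}{x}}}{|\xi|^2-\lambda},
\qquad
g_\lambda(x)=\frac{G_\lambda(x)}{\|G_\lambda\|_2}
=\sum_{\xi\in\cL}b_\lambda(\xi)e^{i\ip{\xi}{x}}.
\]
The new eigenvalues of a point scatterer at the origin interlace with
$\cN$, for weak as well as for strong coupling, and the $g_\lambda$ are the
corresponding eigenfunctions \cite{RU,KU2}. The operator itself will play
no further role.

\subsection{Results}

We say that $\Lambda'\subset\Lambda$ has density at least $1-\epsilon$ if
\[
\liminf_{X\to\infty}|\Lambda'(X)|/|\Lambda(X)|\geq1-\epsilon .
\]
This is the sense in which the subsequences of \cite{KU}, obtained from
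Chebyshev's inequality, have density $1-\epsilon$. The following is
\cite[Theorem~1.1]{KU}, with $C_\epsilon=c\epsilon^4$ and without the
$o(1)$ terms.

\begin{thm}\label{main}
Suppose that $a^4$ is diophantine. There is a constant $c=c(a)>0$ with the
following property. For every $\Lambda$ interlacing with $\cN$ and every
$\epsilon\in(0,1)$, the inequalities
\[
1\leq\E(g_\lambda^4)\leq3-c\epsilon^4
\]
hold on a subsequence of $\Lambda$ of density at least $1-\epsilon$.
\end{thm}

\begin{remark}
The condition \eqref{dioph} is needed only for Proposition~\ref{pairs}. A
reader content to take that proposition from \cite{EMM}, as is done in
\cite{KU}, will find the entire proof in Sections~\ref{sec:approx}
and~\ref{sec:proof}.
\end{remark}

\subsection{Attribution}

The plan of truncating to an annulus, keeping the diagonal terms, and
showing that a few frequencies carry a positive share of the mass is that
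of \cite{KU}. The exponent $4/3$, the averaging in Lemma~\ref{average} and
the removal of long gaps come from \cite{KU,KU2}, and the removal of
frequencies almost orthogonal to a short vector comes from \cite{RU}.
Lemma~\ref{diagonal} is a stable form of the fact, underlying Zygmund's
$L^4$ bound \cite{Z}, that a parallelogram inscribed in a circle is a
rectangle.

In Section~\ref{sec:pairs}, factoring differences of squares is standard
(see e.g.\ \cite{BBRR}), and the first step of Lemma~\ref{box} resembles a
count of Heath-Brown \cite{HB}. Small determinants of neighbouring
solutions are a familiar tool for counting rational points near curves, as
in Huxley's work \cite{Hu}. We have not seen the second step of
Lemma~\ref{box} elsewhere. It gives only an upper bound, whereas
\cite{EMM} gives an asymptotic formula.

\section{Close pairs of Laplace eigenvalues}\label{sec:pairs}

\subsection{Coprime solutions of an inequality}

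Write $u\sim U$ for $U\leq u<2U$. If $u/v>u'/v'$ are fractions with
$u,u'\sim U$ and $v,v'\sim V$, then $uv'-u'v\geq1$, and hence
\begin{equation}\label{farey}
\log\frac uv-\log\frac{u'}{v'}\geq\frac1{uv'}\geq\frac1{4UV}.
\end{equation}

\begin{lem}\label{box}
Let $k,P,Q,R,S\geq1$, and put $M=(PQRS)^{1/2}$ and $\delta=1/(15\kappa)$.
The number $N$ of solutions of
\begin{equation}\label{ineq}
|pq-\alpha rs|\leq a^2/k,\qquad\gcd(pq,rs)=1,
\end{equation}
in integers $p\sim P$, $q\sim Q$, $r\sim R$, $s\sim S$ satisfies
$N\ll Mk^{-\delta}$.
\end{lem}

The idea is that when three solutions have nearly the same $p/r$, their
values of $q/r$ are confined to a very small set.

\begin{proof}
We may assume that there is a solution. Then $PQ\asymp RS\asymp M$, and
$k\ll M^\kappa$ by \eqref{dioph}. Thus $K=k^\delta$ satisfies
\begin{equation}\label{K}
K^{15}\leq k,\qquad K^{15}\ll M,
\end{equation}
and we must show that $N\ll M/K$. For every solution
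\begin{equation}\label{logs}
\log\frac pr+\log\frac qs=\log\frac ps+\log\frac qr
=\log\alpha+O\Big(\frac1{kM}\Big),
\end{equation}
and these four fractions are in lowest terms.

\smallskip
\textbf{Step 1: reduction to balanced ranges.}
Given $p/r$, there are $O(1+QS/(kM))$ choices for $q/s$, by \eqref{farey}
and \eqref{logs}. Hence $N\ll PR+M/k$, and by symmetry
\[
N\ll\min(PR,QS,PS,QR)+M/k .
\]
Since $PR\cdot QS=PS\cdot QR=M^2$, the minimum is at most $M$, and it is
less than $M/K$ if one of the four products exceeds $MK$. We may therefore
assume that $K$ is larger than a suitable constant and that
\begin{equation}\label{balanced}
PR,\ QS,\ PS,\ QR\leq MK .
\end{equation}
The error in \eqref{logs} is now small compared with the spacing $1/(4MK)$
guaranteed by \eqref{farey}. So \emph{each of the four fractions determines
the solution}.

\smallskip
\textbf{Step 2: three neighbouring solutions.}
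Cut the range of $\log(p/r)$ into $O(M/K)$ intervals of length at most
$K/M$. Those containing at most two solutions contribute $O(M/K)$ to $N$.
Any other solution $(p_1,q_1,r_1,s_1)$ shares its interval with two more,
which we index by $2$ and $3$. For $i\neq j$ the integers
\[
m_{ij}=p_ir_j-p_jr_i,\qquad n_{ij}=s_iq_j-s_jq_i
\]
are nonzero by Step~1. The three values of $\log(p/r)$ agree up to
$O(K/M)$, and by \eqref{logs} so do those of $\log(q/s)$. By
\eqref{balanced} it follows that $m_{ij},n_{ij}=O(K^2)$.

Put $t_i=q_i/r_i$. By \eqref{ineq} we have
$p_i/r_i=\alpha s_i/q_i+O(1/(kQR))$. Subtract two of these relations and
multiply by $q_iq_j$. As $Q/R=QS/(RS)\ll K$, the result is
\[
m_{ij}\,t_it_j=\alpha n_{ij}+O(K/k)=\alpha n_{ij}\big(1+O(K/k)\big).
\]
Here $K/k$ is small, and therefore
\[
t_1^2=\frac{(t_1t_2)(t_1t_3)}{t_2t_3}
=\alpha\,\frac{n_{12}\,n_{13}\,m_{23}}{m_{12}\,m_{13}\,n_{23}}
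\big(1+O(K/k)\big).
\]
There are $O(K^{12})$ possibilities in total for the six integers on the
right. Each confines $\log(q_1/r_1)$ to an interval of length $O(K/k)$. By
\eqref{farey} and \eqref{balanced} this leaves $O(1+MK^2/k)$ values of
$q_1/r_1$, and hence that many solutions. Using \eqref{K}, we conclude that
\[
N\ll M/K+K^{12}+MK^{14}/k\ll M/K.\qedhere
\]
\end{proof}

\subsection{Eigenvalues in unit intervals}

For $j\in\Z$, let $\nu(j)$ be the number of $\xi\in\cL$ with
$j\leq|\xi|^2<j+1$.

\begin{prop}\label{pairs}
For $X\geq1$ we have $\sum_{0\leq j\leq X}\nu(j)^2\ll X$.
\end{prop}

\begin{proof}
By symmetry it suffices to count pairs $\xi=(ax,y/a)$, $\xi'=(ax',y'/a)$,
with nonnegative integers $x,y,x',y'\ll\sqrt X$, whose squared lengths
differ by at most $1$. If $x=x'$ or $y=y'$ then $\xi-\xi'=O(1)$, so there
are $O(X)$ such pairs. For any other pair,
\[
p=|y-y'|,\quad q=y+y',\quad r=|x-x'|,\quad s=x+x'
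\]
are positive integers of size $O(\sqrt X)$ with $|pq-\alpha rs|\leq a^2$.
Each quadruple comes from at most four pairs.

Let $k=\gcd(pq,rs)$, and choose factorizations $k=k_1k_2=k_3k_4$ with
$k_1\mid p$, $k_2\mid q$, $k_3\mid r$, $k_4\mid s$. Then
$(p/k_1,q/k_2,r/k_3,s/k_4)$ solves \eqref{ineq}. For fixed
$k_1,\dots,k_4$, sum Lemma~\ref{box} over powers of two
$P\ll\sqrt X/k_1$, \dots, $S\ll\sqrt X/k_4$. The sums are geometric, so the
number of quadruples is
\[
\ll k^{-\delta}\Big(\frac{X^2}{k_1k_2k_3k_4}\Big)^{1/2}=Xk^{-1-\delta}.
\]
With $\tau$ the divisor function, the total is
$\ll X\sum_{k\geq1}\tau(k)^2k^{-1-\delta}\ll X$.
\end{proof}

By interlacing, $\rho(j)=|\Lambda\cap[j,j+1)|$ is at most $\nu(j)+1$. Hence
also
\begin{equation}\label{rho}
\sum_{0\leq j\leq X}\rho(j)^2\ll X .
\end{equation}

\section{Approximating the Green's function}\label{sec:approx}

For $L\geq1$ define
\[
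A(\lambda,L)=\{\xi\in\cL:\big||\xi|^2-\lambda\big|\leq L\},\qquad
f_{\lambda,L}(x)=\sum_{\xi\in A(\lambda,L)}b_\lambda(\xi)e^{i\ip{\xi}{x}},
\]
and
\[
T_L(\lambda)=\sum_{\xi\in\cL}\max\big(L,\big||\xi|^2-\lambda\big|\big)^{-4/3}.
\]
The Hausdorff--Young inequality states that
$\|\sum_\xi b(\xi)e^{i\ip{\xi}{x}}\|_4\leq(\sum_\xi|b(\xi)|^{4/3})^{3/4}$
for every $b\in\ell^{4/3}(\cL)$. It shows that $g_\lambda\in L^4$ and that
\begin{equation}\label{HY}
\|g_\lambda-f_{\lambda,L}\|_4\leq T_L(\lambda)^{3/4}/\|G_\lambda\|_2 .
\end{equation}

\begin{lem}\label{average}
For $X\geq L\geq1$ we have
$\sum_{\lambda\in\Lambda(X)}T_L(\lambda)\ll XL^{-1/3}$.
\end{lem}

\begin{proof}
For each $\lambda\in\Lambda(X)$, the terms with $|\xi|^2>2X$ contribute
$\ll\sum_{|\xi|^2>2X}|\xi|^{-8/3}\ll X^{-1/3}\leq L^{-1/3}$. Group the
other terms according to the integer parts $j$ of $\lambda$ and $j+h$ of
$|\xi|^2$. Their sum is
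\[
\ll\sum_{h\in\Z}\max(L,|h|)^{-4/3}
\sum_{j\,:\ 0\leq j,\,j+h\leq2X}\rho(j)\,\nu(j+h).
\]
The inner sum is $O(X)$ by Cauchy--Schwarz, Proposition~\ref{pairs} and
\eqref{rho}. The remaining sum over $h$ is $O(L^{-1/3})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The good subsequence}

Fix $H\geq16$ and put $L=H^{27}$. Let $d(\lambda)=\dist(\lambda,\cN)$, and
let
\[
\cS=\{\xi\in\cL:\ |\ip{\xi}{u}|\leq3L
\text{ for some $u\in\cL$ with $0<|u|^2\leq4L$}\}.
\]
Note that $0\in\cS$, because $\cL$ has a nonzero vector of length at most
$1$. Define $\Lambda_g$ to be the set of $\lambda\in\Lambda$ for which
\begin{equation}\label{good}
d(\lambda)\leq H,\qquad T_H(\lambda)\leq H^{2/3},\qquad
T_L(\lambda)\leq H^{-8},\qquad A(\lambda,L)\cap\cS=\emptyset .
\end{equation}

\begin{lem}\label{density}
The set $\Lambda_g$ has density at least $1-C/H$, where $C\geq16$ depends
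only on $a$.
\end{lem}

\begin{proof}
For large $X$ we count the $\lambda\in\Lambda(X)$ violating each condition.
If $d(\lambda)>H$, then $(\lambda-H,\lambda)$ lies in the gap of $\cN$
containing $\lambda$. These intervals are disjoint subsets of $[0,X]$, so
there are at most $X/H$ of them. By Lemma~\ref{average} and Chebyshev's
inequality, the second and third conditions each fail $O(X/H)$ times.

The set $\cS$ lies in finitely many strips, so it has $O_H(\sqrt X)$ points
with $|\xi|^2\leq X+L$. The $\lambda$ violating the last condition
therefore lie in $O_H(\sqrt X)$ intervals $[j,j+1)$. By Cauchy--Schwarz and
\eqref{rho}, their number is $O_H(X^{3/4})=o(X)$. As $|\Lambda(X)|\gg X$,
the lemma follows.
\end{proof}

\subsection{All solutions are diagonal}

\begin{lem}\label{diagonal}
Let $\lambda\in\Lambda_g$. If $\xi_1,\dots,\xi_4\in A(\lambda,L)$ have sum
zero, then $\xi_1+\xi_i=0$ for some $i\in\{2,3,4\}$.
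\end{lem}

\begin{proof}
Suppose that the three vectors $u_i=\xi_1+\xi_i$ are nonzero. For
$\{i,j,l\}=\{2,3,4\}$, expanding $|\xi_l|^2=|\xi_1+\xi_i+\xi_j|^2$ gives
\[
2|\ip{u_i}{u_j}|=\big||\xi_1|^2+|\xi_l|^2-|\xi_i|^2-|\xi_j|^2\big|\leq4L .
\]
Two of the three lines $\R u_i$ meet at an angle of at most $\pi/3$, and
for this pair $|u_i||u_j|\leq2|\ip{u_i}{u_j}|\leq4L$. Hence $|u_i|^2\leq4L$
for some $i$. But then
\[
2|\ip{\xi_1}{u_i}|=\big||u_i|^2+|\xi_1|^2-|\xi_i|^2\big|\leq6L,
\]
so $\xi_1\in\cS$, contrary to \eqref{good}.
\end{proof}

\subsection{Bounding the fourth moment}

\begin{lem}\label{truncated}
For $\lambda\in\Lambda_g$ we have $\E(f_{\lambda,L}^4)\leq3-3H^{-4}$.
\end{lem}

\begin{proof}
Write $A=A(\lambda,L)$ and $b=b_\lambda$. The function $b$ is real and
even, and $\sum_{\xi\in\cL}b(\xi)^2=1$. The moment is the sum of
$b(\xi_1)\cdots b(\xi_4)$ over the quadruples in $A$ with sum zero. Each of
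the three cases of Lemma~\ref{diagonal} contributes $(\sum_Ab^2)^2$. Any
two cases overlap in $\sum_Ab^4$, and all three cannot occur together since
$0\notin A$. Thus\footnote{The corresponding formula in
\cite[Lemma~3.3]{KU} has $2$ in place of the second $3$, because the two
trivial solutions listed there are counted separately when $\eta=-\xi$.
This does not affect the theorem.}
\[
\E(f_{\lambda,L}^4)=3\Big(\sum_{\xi\in A}b(\xi)^2\Big)^2
-3\sum_{\xi\in A}b(\xi)^4\leq3-3\max_{\xi\in A}b(\xi)^4 .
\]
Choose $\xi_0\in\cL$ with $\big||\xi_0|^2-\lambda\big|=d(\lambda)\leq H$.
Then $\xi_0\in A$, and by \eqref{good}
\[
\frac1{b(\xi_0)^2}=\sum_{\xi\in\cL}\frac{d(\lambda)^2}{(|\xi|^2-\lambda)^2}
\leq\sum_{\xi\in\cL}\min\bigg(1,\frac H{\big||\xi|^2-\lambda\big|}\bigg)^{4/3}
=H^{4/3}T_H(\lambda)\leq H^2 .
\]
So $b(\xi_0)^4\geq H^{-4}$, as required.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. The lower bound holds
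for every $\lambda$, because $\|g_\lambda\|_4\geq\|g_\lambda\|_2=1$. For
$\lambda\in\Lambda_g$ we have $\|G_\lambda\|_2\geq1/d(\lambda)\geq1/H$, so
\eqref{HY} and \eqref{good} give
$\|g_\lambda-f_{\lambda,L}\|_4\leq H^{-5}$. The derivative of $t^4$ is at
most $32$ on $[0,2]$, and hence Lemma~\ref{truncated} yields
\[
\E(g_\lambda^4)\leq\big(\|f_{\lambda,L}\|_4+H^{-5}\big)^4
\leq3-3H^{-4}+32H^{-5}\leq3-H^{-4}.
\]
Take $H=C/\epsilon$. By Lemma~\ref{density} the set $\Lambda_g$ has density
at least $1-\epsilon$, and the theorem holds with $c=C^{-4}$. \qed

\end{document}
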